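\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\Hs{\mathcal H}
\def\A{\mathcal A_{\mathcal H}}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\e{\varepsilon}
\def\pa{\partial}
\def\re{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The optimal quantitative Weinstock inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bound for the Weinstock deficit of a convex set of $\R^n$, $n\ge2$, in terms of its Hausdorff asymmetry $a$. We find the optimal order for all values of $a$ and the exact constant as $a\to0$. In the plane the known bound $c\,a^{5/2}$ is replaced by $2a^2/(\log\frac1a+\log\log\frac1a+C)$, where only the value of $C$ is left undetermined. We also find the optimal rate in the stability theorem of Bucur and Nahon for nonconvex planar sets.
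\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outer unit normal $\nu$. Its Steklov eigenvalues are the numbers $\sigma$ for which some nonzero harmonic function satisfies $\pa_\nu u=\sigma u$ on $\pa\Omega$. The smallest positive one is
\begin{equation}\label{var}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2\,dx}{\min_{c\in\R}\int_{\pa\Omega}(u-c)^2\,d\Hs^{n-1}}\;:\;u\in H^1(\Omega)\text{ nonconstant}\right\}.
\end{equation}
Let $R=R(\Omega)$ be the radius of a ball with the same perimeter as $\Omega$, so that $\sigma_1(B_R)=1/R$. The Weinstock deficit and the Hausdorff asymmetry of $\Omega$ are the scale invariant quantities
\[
\delta(\Omega)=\frac{\sigma_1(B_R)-\sigma_1(\Omega)}{\sigma_1(\Omega)},\qquad
\A(\Omega)=\min_{x\in\R^n}\frac{d_{\Hs}(\Omega,B_R(x))}{R}.
\]
The inequality $\delta\ge0$ is due to Weinstock \cite{We} for simply connected planar sets, and to Bucur, Ferone, Nitsch and Trombetti \cite{bfnt} for convex sets in any dimension. For $n\ge3$ it fails among contractible sets \cite{fs}. Its analogue under a volume constraint was proved in \cite{br} and made quantitative in \cite{bdr}.

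Gavitone, La Manna, Paoli and Trani \cite{glpt} showed that a convex set with small deficit and with $a=\A(\Omega)$ satisfies
\begin{equation}\label{old}
\delta(\Omega)\ge c(n)\begin{cases}a^{5/2}&n=2,\\ a^2/\log\frac1a&n=3,\\ a^{(n+1)/2}&n\ge4.\end{cases}
\end{equation}
They bound $\delta$ from below by a geometric deficit $\D$, see \eqref{geo}. Their examples of optimality concern $\D$, and so they give no upper bound for $\delta$.

The purpose of this paper is to find the optimal form of \eqref{old}. Put $\ell(a)=\log\frac1a+\log\log\frac1a$ and
\[
\kappa_2=2,\qquad \kappa_3=\frac12,\qquad
\kappa_n=\frac{4\,\omega_{n-1}}{n^2(n+1)\,\omega_n}\,T_n^{\frac{n-1}2},\quad T_n=\frac{2n(n-3)}{(n-1)(n-2)}\quad(n\ge4),
\]
where $\omega_k$ is the volume of the unit ball of $\R^k$. The main result reads as follows.

\begin{thm}\label{main}
Let $n\ge2$. There exist $a_0,C>0$, depending only on $n$, such that every bounded, open, convex set $\Omega\subset\R^n$ with $a=\A(\Omega)\in(0,a_0]$ satisfies
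\begin{equation}\label{lower}
\delta(\Omega)\ge\begin{cases}\dfrac{\kappa_n\,a^2}{\ell(a)+C}&n=2,3,\\[3mm]
\kappa_n\,a^{\frac{n+1}2}\,(1-C\sqrt a)&n\ge4.\end{cases}
\end{equation}
Conversely, there is a sequence of bounded, open, convex sets with $0<a\to0$ along which
\begin{equation}\label{upper}
\delta(\Omega)\le\begin{cases}\dfrac{\kappa_n\,a^2}{\ell(a)-C}&n=2,3,\\[3mm]
\kappa_n\,a^{\frac{n+1}2}\,\big(1+C\sqrt a\,\log^2\tfrac1a\big)&n\ge4.\end{cases}
\end{equation}
\end{thm}

In particular, the exponent $5/2$ in \eqref{old} is not the optimal one. If the constant is not specified, no smallness assumption is needed.

\begin{cor}\label{global}
There exists $c(n)>0$ such that every bounded, open, convex set $\Omega\subset\R^n$ with $a=\A(\Omega)>0$ satisfies
\[
\delta(\Omega)\ge c(n)\begin{cases}a^2/\log(e+\frac1a)&\text{if $n=2$, or if $n=3$ and $a\le1$},\\
a^{\frac{n+1}2}&\text{if $n\ge4$ and $a\le1$},\\
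a^{\frac{2n-3}{n-2}}&\text{if $n\ge3$ and $a>1$}.\end{cases}
\]
The orders are optimal as $a\to0$ and, for $n\ge3$, as $a\to\infty$.
\end{cor}

Bucur and Nahon \cite{bn} proved that there is no stability among all simply connected planar sets. For $K>0$ and $\alpha\in(0,1]$ they introduced the class $\mathcal A(K,\alpha)$ of smooth simply connected sets of perimeter $2\pi$ which are images of the unit disk under a conformal map $f$ with $\|\log|f'|\|_{C^{0,\alpha}(\Sp^1)}\le K$. In this class they obtained $\delta\ge c\,\A^{2+2/\alpha}$, leaving open whether the exponent is sharp. We settle this point as well.

\begin{thm}\label{holder}
There exists $c=c(K,\alpha)>0$ such that every $\Omega\in\mathcal A(K,\alpha)$ with $a=\A(\Omega)>0$ satisfies
\[
\delta(\Omega)\ge c\begin{cases}a^{1+\frac1{2\alpha}}&\text{if }\alpha<\frac12,\\ a^2/\log(e+\frac1a)&\text{if }\alpha\ge\frac12.\end{cases}
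\]
For every $K$ and $\alpha$ the order is optimal as $a\to0$.
\end{thm}

As in \cite{glpt}, we work with Fuglede's nearly spherical sets \cite{f}. The key step is an interpolation inequality with sharp constant for convex sets (Theorem \ref{interp}). In the plane we also need test functions other than the coordinates. The idea of perturbing the coordinates to gain a fractional Sobolev norm comes from \cite{bn}, where it is carried out on the disk after a conformal mapping. Cheng and Zhang \cite{cz}, in their work on polygons, use radial and tangential perturbations in the same conformal setting, and bound the discrepancy of the transplanted arc length by $C\sqrt{\delta\log(1/\delta)}$. Here a tangential perturbation is applied directly on $\Omega$ (Proposition \ref{half}).

\section{Notation and preliminary results}
\subsection{Notation and known facts}
We write $B$ for the unit ball centered at the origin, $m=n-1$, and $\av f$ for the mean value of $f$ on $\Sp^m=\pa B$. Unless otherwise stated, $c$, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $n$, and $a_0=a_0(n)$ is small. Volume and perimeter are denoted by $V$ and $P$, and
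\[
W(E)=\int_{\pa E}|x|^2\,d\Hs^{n-1},\qquad \D(E)=\frac{W(E)}{nV(E)R(E)}-1,\qquad \gamma=\frac{n-2}{2(n-1)}.
\]
If $E$ is bounded, open and convex, then $\D(E)\ge0$, with equality only for balls centered at the origin (\cite{We,bfnt}; see \cite[Proposition 3.1]{glpt}).

We call a bounded, open, convex set $\Omega$ \emph{normalized} if $R(\Omega)=1$ and $\int_{\pa\Omega}x\,d\Hs^{n-1}=0$. This can always be achieved by a dilation and a translation. Testing \eqref{var} with the coordinates then gives $\sigma_1W\le nV$, so that
\begin{equation}\label{geo}
\delta(\Omega)\ge\D(\Omega)\ge0 .
\end{equation}
For a function $v$ on $\Sp^m$ we set
\[
\E(v)=\sum_{k\in\mathbb Z}|k|\,|\hat v(k)|^2\quad\text{if }n=2,\qquad \E(v)=\av{|\nabla v|^2}\quad\text{if }n\ge3,
\]
where $\hat v(k)=\av{v\,e^{-ik\theta}}$. The associated bilinear form is $\E(\cdot,\cdot)$.

\subsection{Nearly spherical sets}
Let $\eta>0$ be small. We say that $E$ is \emph{$\eta$-spherical} if $E=\{t\rho(\theta)\theta:0\le t<1,\ \theta\in\Sp^m\}$, where $\rho=1+v$ is Lipschitz and $\|v\|_\infty+\|\nabla v\|_\infty^2\le\eta$. The area element of $\pa E$ is then $\rho^{n-2}\sqrt{\rho^2+|\nabla v|^2}=1+O(\eta)$, and the bi-Lipschitz map
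\begin{equation}\label{Psi}
\Psi:B\to E,\quad\Psi(t\theta)=t\rho(\theta)\theta,\qquad\text{satisfies}\qquad D\Psi=\mathrm{Id}+O(\sqrt\eta).
\end{equation}
The next two lemmas are versions of computations in \cite{f,glpt}, with the error terms that we shall need.

\begin{lem}\label{taylor}
If $E$ is $\eta$-spherical and $N=\av{v^2+|\nabla v|^2}$, then
\[
R(E)=1+\av v+O(N),\qquad \D(E)=\gamma\av{|\nabla v|^2}+\frac{n+2}2\av{(v-\av v)^2}+O(\eta N).
\]
If moreover $R(E)=1$, then $|\av v|+N\le C\av{|\nabla v|^2}$.
\end{lem}
\begin{proof}
By Taylor's formula,
\[
\log\big\langle\rho^{k-1}\sqrt{\rho^2+|\nabla v|^2}\big\rangle=k\av v+\frac{k(k-1)}2\av{v^2}-\frac{k^2}2\av v^2+\frac12\av{|\nabla v|^2}+O(\eta N).
\]
For $k=n+1$ the left side is $\log(W/n\omega_n)$, and for $k=n-1$ it is $(n-1)\log R$. The same expansion with $k=n$ and without the gradient term holds for $\log(V/\omega_n)=\log\av{\rho^n}$. Combining the three gives both formulas. If $R=1$, then $|\av v|\le CN$ and $\av v^2\le C\eta N$. The Poincar\'e inequality gives $N\le C\av{|\nabla v|^2}+C\eta N$, and the last term can be absorbed.
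\end{proof}

\begin{lem}\label{near}
A normalized convex set $\Omega$ with $a=\A(\Omega)\in(0,a_0]$ is $Ca$-spherical. Moreover, $v''\le1+Ca$ in the sense of distributions along every great circle.
\end{lem}
\begin{proof}
Suppose that $d_\Hs(\Omega,B_1(y))\le h$ with $h$ small. Comparing support functions, we get $B_{1-h}(y)\subset\Omega\subset B_{1+h}(y)$. Thus the radial function $\rho$ of $\Omega$ with respect to $y$ satisfies $|\rho-1|\le h$ and
\[
\rho^2\big/\sqrt{\rho^2+|\nabla\rho|^2}=(x-y)\cdot\nu\ge1-h ,
\]
whence $|\nabla\rho|^2\le Ch$. We first use this with the optimal center $y$ and $h=a$. The area element is $1+O(a)$, so the barycenter of $\pa\Omega$ is $y+O(a)$, and therefore $|y|\le Ca$. We can now use it with $y=0$ and $h=Ca$, which proves the first claim.

The gauge $|x|/\rho(x/|x|)$ is convex, so $(1/\rho)''+1/\rho\ge0$ on great circles. This means that $\rho''\le\rho+2(\rho')^2/\rho\le1+Ca$.
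\end{proof}

The freedom to translate the ball in the definition of $\A$ affects the constants $\kappa_n$. We take it into account through the classical criterion for best uniform approximation.

\begin{lem}\label{dual}
For $\Omega$ as in Lemma \ref{near}, there exist finitely many points $\theta_j\in\Sp^m$, signs $\e_j=\pm1$ and weights $\lambda_j\ge0$ such that
\[
\sum_j\lambda_j=1,\qquad\sum_j\lambda_j\e_j\theta_j=0,\qquad\sum_j\lambda_j\e_jv(\theta_j)\ge a-Ca^2 .
\]
\end{lem}
\begin{proof}
Let $y\in\R^n$ minimize $\max_\theta|v(\theta)-y\cdot\theta|$, and let $h$ be the minimum. Then $|y|\le2\|v\|_\infty\le Ca$, so $y\in\Omega$ and $|\rho(\theta)\theta-y|=1+v(\theta)-y\cdot\theta+O(a^2)$. It follows that $a\le h+Ca^2$.

Consider the compact set of all vectors $\e\theta$, with $\e=\pm1$ and $\theta\in\Sp^m$, such that $\e(v(\theta)-y\cdot\theta)=h$. Its convex hull contains the origin. Otherwise some $z$ would have positive scalar product with all these vectors, and $y+tz$ would give a smaller maximum for small $t>0$. Writing $0=\sum\lambda_j\e_j\theta_j$, we get $\sum\lambda_j\e_jv(\theta_j)=h$.
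\end{proof}

\section{A sharp interpolation inequality}
\subsection{Estimates on the sphere}
Let $q=\max\{m,2\}$ and $t_0=\sqrt{(q-1)/(q+1)}$. For $t\ge0$ define
\[
F_+(t)=\begin{cases}q^2t^{q-1}-(q^2-1)t^q&t\le1,\\1&t\ge1,\end{cases}\qquad F_-(t)=\min\{(t/t_0)^q,1\}.
\]
These functions are Lipschitz, and $0\le F_\pm(t)\le C\min\{t^{q-1},1\}$. Let $f_\theta(s)$ be the mean of a function $f$ over the points of $\Sp^m$ at geodesic distance $s$ from $\theta$. Given a small $r>0$, define measures $\mu^\pm_\theta$ on $\Sp^m$ by
\[
\int f\,d\mu_\theta^\pm=\frac1r\int_0^rf_\theta(s)F_\pm'(s/r)\,ds .
\]
They have mass $1$ and total variation at most $C$, and they are supported within distance $r$ of $\theta$. The measure $\mu^-_\theta$ is nonnegative, while $\mu_\theta^+$ changes sign.

\begin{lem}\label{mean}
Let $v$ be Lipschitz, with $v''\le\Lambda$ along every great circle. Then
\[
\pm v(\theta)\le\pm\int v\,d\mu^\pm_\theta+\Lambda br^2,\qquad\text{where}\quad b=\frac{q(q-1)}{2(q+1)(q+2)}.
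\]
\end{lem}
\begin{proof}
The function $v_\theta(s)$ is the mean of $v(\theta\cos s+e\sin s)$ over the unit vectors $e\perp\theta$. Hence it extends to an even function with $v_\theta''\le\Lambda$, and so $v_\theta'(s)\le\Lambda s$ for a.e.\ $s>0$. Moreover,
\[
\int v\,d\mu_\theta^\pm-v(\theta)=\int_0^rv_\theta'(s)\big(1-F_\pm(s/r)\big)\,ds .
\]
For the minus sign, the right side is at most $\Lambda r^2\int_0^{t_0}t(1-F_-)\,dt=\Lambda br^2$. For the plus sign, let
\[
H(t)=\int_0^t(1-F_+)=t-qt^q+(q-1)t^{q+1},\qquad0\le t\le1 .
\]
We have $H(0)=H(1)=0$ and $\int_0^1H=b$, and $H\ge0$ by the arithmetic-geometric mean inequality. Integrating by parts,
\[
v(\theta)-\int v\,d\mu^+_\theta=r\int_{(0,r)}H(s/r)\,dv_\theta'(s)\le\Lambda br^2.\qedhere
\]
\end{proof}

Let $\varphi_\theta^\pm$ be the potential of $\mu^\pm_\theta$, that is, the function with zero mean such that
\begin{equation}\label{pot}
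\E(\varphi_\theta^\pm,f)=\int f\,d\mu_\theta^\pm-\av f
\end{equation}
for every continuous $f$ with $\E(f)<\infty$. It is computed explicitly below. For $n\ge3$ let $c_*=n\omega_n/(m\omega_m)$ be the ratio of the areas of $\Sp^m$ and $\Sp^{m-1}$. For $n\ge4$, direct integration gives
\begin{equation}\label{J}
J:=\int_0^\infty F_+^2\,t^{1-m}dt=\frac{2m(m-1)^2}{m^2-4},\qquad\int_0^\infty F_-^2\,t^{1-m}dt=\frac{2m\,t_0^{2-m}}{m^2-4}<J,
\end{equation}
where we used $t_0^{2-m}=(1+\frac2{m-1})^{\frac{m-2}2}\le e<(m-1)^2$. Set
\begin{equation}\label{M}
M=2\log\frac1r,\quad M'=1\quad(n=2,3);\qquad M=c_*J\,r^{3-n},\quad M'=rM\quad(n\ge4).
\end{equation}
Note that $M'\ge c$. In the spirit of Delsarte's linear programming bound, we now dominate the mutual energies by an affine function of the scalar product.

\begin{lem}\label{energy}
If $r$ is small, then for all $\theta,\theta'\in\Sp^m$ and all signs $\e,\e'$,
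\[
\e\e'\,\E(\varphi_\theta^\e,\varphi_{\theta'}^{\e'})\le\frac M2\,(1+\e\e'\,\theta\cdot\theta')+CM'.
\]
\end{lem}
\begin{proof}
Let $s$ denote the distance from $\theta$. Put $G(s)=\log(4/s)$ if $n=2,3$, and $G(s)=s^{3-n}$ if $n\ge4$. We claim that $\varphi=\varphi_\theta^\pm$ satisfies
\begin{equation}\label{three}
\E(\varphi)\le M+CM',\qquad\varphi\ge-C,\qquad|\varphi|\le CG(s).
\end{equation}
If $n=2$, then $\varphi(x)=-2\int\log|x-y|\,d\mu_\theta^\pm(y)$. The measure has mass $1$ and a density bounded by $C/r$, so $\varphi=-2\log(r+s)+O(1)$. Together with \eqref{pot}, this gives \eqref{three}.

If $n\ge3$, let $\Gamma(s)=c_*^{-1}\int_0^s\sin^{m-1}t\,dt$. An integration by parts shows that \eqref{pot} is solved by the Lipschitz function of $s$ with $\varphi'(s)=-c_*(F_\pm(s/r)-\Gamma(s))\sin^{1-m}s$. Now $\Gamma\sin^{1-m}$ is bounded on $(0,1]$ and $(1-\Gamma)\sin^{1-m}$ is bounded on $[1,\pi)$. Therefore
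\[
\varphi(s)=c_*\int_{\min\{s,1\}}^1\frac{F_\pm(t/r)}{\sin^{m-1}t}\,dt+O(1),\qquad
\E(\varphi)=c_*\int_0^1\frac{F_\pm(t/r)^2}{\sin^{m-1}t}\,dt+O(1),
\]
where we also used that the first integral has bounded mean on $\Sp^m$. The pointwise bounds follow. Replacing $\sin t$ by $t$ in the second integral produces an error of at most $C\int_0^1F_\pm(t/r)^2t^{3-m}dt\le CM'$. The bound on $\E(\varphi)$ then follows from $c_*=2$ if $n=3$, and from \eqref{J} if $n\ge4$. This proves \eqref{three}.

For opposite signs, $-\E(\varphi_\theta^+,\varphi_{\theta'}^-)=-\int\varphi_\theta^+d\mu_{\theta'}^-\le C$, which is enough. For equal signs, let $I=\E(\varphi^\e_\theta,\varphi^\e_{\theta'})$ and let $s$ be the distance between $\theta$ and $\theta'$. By \eqref{pot} and \eqref{three}, $I\le CG(s/2)$ whenever $s\ge2r$. Put $s_0=M^{-1/2}$ if $n=2,3$, and $s_0=C_0r$ with $C_0(n)$ large if $n\ge4$. For small $r$ we then have $s_0\ge2r$, $CG(s_0/2)\le M/2$ and $Ms_0^2\le CM'$. Thus $I\le C$ if $s\ge\pi/2$, and $I\le M/2$ if $s_0\le s\le\pi/2$. Finally, if $s\le s_0$, the Cauchy--Schwarz inequality gives
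\[
I\le M+CM'\le\frac M2(1+\cos s)+\frac{Ms_0^2}4+CM'.
\]
The required bound holds in each case.
\end{proof}

\subsection{The inequality for convex sets}
\begin{thm}\label{interp}
Let $\Omega$ be a normalized convex set with $a=\A(\Omega)\in(0,a_0]$ and radial function $1+v$. Then
\[
\E(v)\ge\frac{2a^2}{\ell(a)+C}\quad(n=2,3),\qquad\gamma\,\E(v)\ge\kappa_na^{\frac{n+1}2}(1-C\sqrt a)\quad(n\ge4).
\]
\end{thm}
\begin{proof}
Since $a_0$ is small, we may assume that $\E(v)\le a^2$. We first estimate $\av v$. If $n\ge3$, Lemma \ref{taylor} gives $|\av v|\le Ca^2$. If $n=2$, the bound $v''\le2$ implies, for $h>0$,
\[
\frac{v(\theta+h)-v(\theta)}h-h\le v'(\theta)\le\frac{v(\theta)-v(\theta-h)}h+h .
\]
Moreover $\av{|v(\cdot+h)-v|^2}\le2h\,\E(v)$, because $|e^{ikh}-1|^2\le2|k|h$. Hence $\av{(v')^2}\le C(a^2/h+h^2)$. Choosing $h=a^{2/3}$ and using Lemma \ref{taylor}, we find $|\av v|\le Ca^{4/3}$.

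Take $\theta_j,\e_j,\lambda_j$ from Lemma \ref{dual} and let $\varphi=\sum\lambda_j\e_j\varphi_{\theta_j}^{\e_j}$. By Lemma \ref{energy},
\[
\E(\varphi)\le\frac M2\Big(1+\Big|\sum_j\lambda_j\e_j\theta_j\Big|^2\Big)+CM'=\frac M2+CM'.
\]
Lemmas \ref{near}, \ref{dual} and \ref{mean}, together with \eqref{pot}, now give
\begin{equation}\label{key}
a-Ca^2-|\av v|-(1+Ca)\,br^2\le\E(\varphi,v)\le\Big(\frac M2+CM'\Big)^{1/2}\E(v)^{1/2}.
\end{equation}
For $n=2,3$ choose $r^2=a/\log\frac1a$. Then $M=\ell(a)$ and the left side of \eqref{key} is at least $a(1-C/\ell(a))$, which proves the claim.

For $n\ge4$ choose $r^2=T_na$. Then $br^2=\frac{n-3}{n+1}a$, and \eqref{key} yields
\[
\gamma\,\E(v)\ge(1-C\sqrt a)\,\frac{2\gamma}{c_*J}\,(T_na)^{\frac{n-3}2}\Big(\frac{4a}{n+1}\Big)^2 .
\]
Since $\dfrac{2\gamma}{c_*J}=\dfrac{(n+1)\,\omega_{n-1}T_n}{4n^2\omega_n}$, the right side equals $\kappa_na^{\frac{n+1}2}(1-C\sqrt a)$.
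\end{proof}

\subsection{Optimality for $n\ge3$}
To prove \eqref{upper} we must bound $\sigma_1$ from below. The eigenvalue $\sigma_1(B)$ is multiple, and a generic perturbation splits it at first order, a difficulty already met in \cite{bdr}. We avoid it by making the boundary moments isotropic and then using a residual estimate of Temple type. In this subsection $n\ge3$ and $p=2(n-1)/n$.

\begin{lem}\label{temple}
Let $E$ be $\eta$-spherical, with $\int_{\pa E}x\,d\Hs^{n-1}=0$ and $\int_{\pa E}x\otimes x\,d\Hs^{n-1}=\frac{W(E)}n\mathrm{Id}$. If $\eta$ is small, then
\[
\delta(E)\le(\gamma+C\eta)\,\E(v)+C\big(\|\nabla v\|_{L^p}^2+\|v\|_{L^2}^2\big).
\]
\end{lem}
\begin{proof}
Let $\tau=nV/W=1+O(\eta)$ and $Q(u)=\int_E|\nabla u|^2-\tau\int_{\pa E}u^2$. Let $u$ be an eigenfunction for $\sigma_1(E)$ with $\int_{\pa E}u^2=1$. Write $u=\xi\cdot x+z$, where $z$ is orthogonal to all affine functions in $L^2(\pa E)$. Then $|\xi|\le C$, and $Q(\xi\cdot x)=0$ by the assumption on the moments.

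Let $\Pi$ be the orthogonal projection of $L^2(\Sp^m)$ onto the affine functions. Expansion in spherical harmonics gives $\int_B|\nabla f|^2\ge2\|f-\Pi f\|_{L^2(\Sp^m)}^2$ for $f\in H^1(B)$. For $f=z\circ\Psi$ we have $\|\Pi f\|_{L^2(\Sp^m)}\le C\eta\|f\|_{L^2(\Sp^m)}$. By \eqref{Psi} it follows that $\int_E|\nabla z|^2\ge\frac32\tau\int_{\pa E}z^2$, and so $Q(z)\ge\frac13\int_E|\nabla z|^2$. The Sobolev trace inequality on $B$ also gives $\|z\|_{L^{p'}(\pa E)}\le C\|\nabla z\|_{L^2(E)}$, where $p'=\frac{2(n-1)}{n-2}$. Consequently,
\[
\sigma_1(E)-\tau=Q(u)=2\int_{\pa E}\xi\cdot(\nu-\tau x)\,z\,d\Hs^{n-1}+Q(z)\ge-C\|\nu-\tau x\|_{L^p(\pa E)}^2 .
\]
Here $|\nu-\tau x|\le C(|v|+|\nabla v|+|\tau-1|)$, and $|\tau-1|\le C(|\av v|+N)$ by Lemma \ref{taylor}. Since $1/(R\tau)=1+\D(E)$, we obtain $\delta(E)\le\D(E)+C(\|\nabla v\|_{L^p}^2+\|v\|_{L^2}^2+N^2)$. We conclude by Lemma \ref{taylor} and the bound $N\le C\eta$.
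\end{proof}

Like the examples in \cite{f}, our sets have two opposite conical points. Their profile is dictated by $F_+$.

\begin{prop}\label{exhigh}
For $n\ge3$ there exist convex sets with $0<a\to0$ which satisfy \eqref{upper}.
\end{prop}
\begin{proof}
Write $\theta=(\theta',\theta_n)$. For small $r$, let $M$ be as in \eqref{M} and set
\[
U(y)=\int_y^1F_+(t/r)\,t^{1-m}dt,\quad u(\theta)=U(|\theta'|),\quad Y(\theta)=n\theta_n^2-1,\quad\lambda=\frac{(1-r)\,r^m}{m^2-1}.
\]
Let $Z=1$ if $n=3$, and $Z=rM\log^2\frac1r$ if $n\ge4$. With $y=|\theta'|$, the normalized measure of $\Sp^m$ becomes $\frac2{c_*}y^{m-1}(1-y^2)^{-1/2}dy$, and $|\nabla u|^2=(1-y^2)U'(y)^2$. Since $|U'(y)|\le C(r+y)^{1-m}$, we find
\begin{equation}\label{u}
0\le u\le CM,\qquad\av u\le C,\qquad\E(u)\le\frac{2M}{c_*^2}+C,\qquad\|\nabla u\|_{L^p}^2+\|u\|_{L^2}^2\le CZ .
\end{equation}
The last bound follows from $\|\nabla u\|_{L^p}^p\le C\int_0^1(r+y)^{-(m-1)^2/(m+1)}dy$ and the Sobolev--Poincar\'e inequality on $\Sp^m$.

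Let $E$ be the set with radial function
\[
\rho=1+v=\frac1{1-w},\qquad w=\lambda u+\beta Y,\qquad|\beta|\le C_1\lambda ,
\]
where $C_1=C_1(n)$ is fixed below. It is $\eta$-spherical with $\eta\le C\lambda M\le Cr^2\log\frac1r$, and $N\le C\lambda^2M=o(\lambda)$ as $r\to0$.

\emph{Choice of $\beta$.} The set $E$ is centrally symmetric and invariant under $O(n-1)$. So the moment conditions of Lemma \ref{temple} reduce to the vanishing of
\[
\big\langle Y\rho^n\sqrt{\rho^2+|\nabla\rho|^2}\big\rangle=(n+1)\big(\beta\av{Y^2}+\lambda\av{uY}\big)+o(\lambda).
\]
As $|\av{uY}|\le C$, we can fix $C_1$ so that, for small $r$, this continuous function of $\beta$ changes sign on $[-C_1\lambda,C_1\lambda]$. We let $\beta$ be one of its zeros.

\emph{Convexity.} Along a meridian $u=U(|\sin s|)$. The function $U'$ is Lipschitz, with $U''\le(m^2-1)r^{-m}$ and $|yU'(y)|\le Cr^{2-m}$. Since $U'(0)<0$, the atoms of $u''$ at the poles are negative. Hence
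\[
w''+w\le1-r+Cr^2\log\tfrac1r\le1,
\]
that is, $(1/\rho)''+1/\rho\ge0$. The meridian section is therefore convex, and so is the body of revolution $E$.

\emph{Deficit and asymmetry.} We have $\E(u,Y)=2n\av{uY}=O(1)$ and $\E(v)\le(1+C\eta)\E(w)$. Lemma \ref{temple} and \eqref{u} give
\[
\delta(E)\le\lambda^2\Big(\frac{2\gamma M}{c_*^2}+CZ\Big).
\]
By Lemma \ref{taylor}, $R(E)=1+O(\lambda)$. Since $\pm\rho(e_n)e_n\in\pa E$, the asymmetry $a=\A(E)$ satisfies
\[
\lambda\,(U(0)-C)\le\frac{\rho(e_n)}{R(E)}-1\le a\le C\lambda M .
\]
If $n=3$, this reads $\delta(E)\le\lambda^2(M+C)/8$ and $a\ge\lambda(M-C)/2$. Moreover $a\asymp r^2M$, so $\ell(a)=M+O(1)$, and \eqref{upper} follows.

If $n\ge4$, then $U(0)=\frac{m(m-1)^2}{2(m-2)}r^{2-m}+O(1)$, so $(1-Cr)\,r^2/T_n\le a\le Cr^2$. Also
\[
\delta(E)\le\big(1+Cr\log^2\tfrac1r\big)\frac{2\gamma J\,r^{n+1}}{c_*(m^2-1)^2}=\big(1+Cr\log^2\tfrac1r\big)\,\kappa_n\Big(\frac{r^2}{T_n}\Big)^{\frac{n+1}2},
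\]
and \eqref{upper} follows again.
\end{proof}

\section{The planar case}
We identify $\R^2$ with $\mathbb C$. Since $\gamma=0$ for $n=2$, Lemma \ref{taylor} no longer controls any derivative of $v$. Half a derivative can be recovered from the eigenvalue itself.

\subsection{Stability for convex sets}
\begin{prop}\label{half}
Let $\Omega\subset\R^2$ be a normalized convex set with $a=\A(\Omega)\in(0,a_0]$ and radial function $\rho=1+v$. Then $\delta(\Omega)\ge(1-C\sqrt a)\,\E(v)$.
\end{prop}
\begin{proof}
Let $\psi$ be a real trigonometric polynomial with zero mean. Let $\Phi_0$ be the harmonic extension to $B$ of the tangential field $i\psi(\theta)e^{i\theta}$, and put $\Phi=\Phi_0\circ\Psi^{-1}$. Pairing the frequencies $k$ and $-k$, we get
\[
\int_B|D\Phi_0|^2dx=2\pi\sum_k|k+1|\,|\hat\psi(k)|^2=2\pi\E(\psi).
\]
By Lemma \ref{near} and \eqref{Psi}, $\int_\Omega|D\Phi|^2\le2\pi\Lambda\,\E(\psi)$ with $\Lambda=1+C\sqrt a$.

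We test \eqref{var} with the two components of $x+\Phi$. On $\pa\Omega$ the field $x$ has zero mean and $x\cdot\Phi=0$ pointwise. So, if $\overline\Phi$ is the mean of $\Phi$ on $\pa\Omega$,
\[
\int_{\pa\Omega}|x+\Phi-\overline\Phi|^2\,d\Hs^1=W+\int_{\pa\Omega}|\Phi-\overline\Phi|^2\,d\Hs^1\ge2V,
\]
because $\D(\Omega)\ge0$. On the other hand $\nu\,d\Hs^1=(\rho-iv')e^{i\theta}d\theta$, and the divergence theorem gives
\[
\int_\Omega|D(x+\Phi)|^2=2V+2\int_{\pa\Omega}\Phi\cdot\nu\,d\Hs^1+\int_\Omega|D\Phi|^2\le2V-4\pi\av{\psi v'}+2\pi\Lambda\,\E(\psi).
\]
Since $\sigma_1\le1$ and $V\le\pi$, we deduce that
\[
\delta(\Omega)\ge\frac V\pi(1-\sigma_1)\ge2\av{\psi v'}-\Lambda\,\E(\psi).
\]
Take $\hat\psi(k)=i\Lambda^{-1}\operatorname{sgn}(k)\hat v(k)$ for $|k|\le k_0$, and $\hat\psi(k)=0$ otherwise. As $k_0\to\infty$, the right side tends to $\E(v)/\Lambda$.
\end{proof}

\subsection{Optimality}
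Let $\Theta=1+\zeta$ be a positive H\"older function on $\Sp^1$ with $\av\zeta=0$, and put $c_k=\hat\zeta(k)$. For real $h$, let $\mathcal Sh=\hat h(0)+2\sum_{k\ge1}\hat h(k)z^k$, a holomorphic function with real part $h$ on $\Sp^1$. Define
\begin{equation}\label{conf}
g=\mathcal S\log\Theta,\qquad f(z)=\int_0^ze^{g},\qquad f_1(z)=2\sum_{k\ge1}\frac{c_kz^{k+1}}{k+1}.
\end{equation}
Then $|f'|=\Theta$ on $\Sp^1$. If $f$ is injective on $\overline B$, the set $\Omega=f(B)$ has perimeter $2\pi$. By the conformal invariance of the Dirichlet integral and the definition of $\A$,
\begin{equation}\label{disk}
1+\delta(\Omega)=\sup_u\frac{\av{\Theta|u|^2}-|\av{\Theta u}|^2}{\E(u)},\qquad\A(\Omega)\le\max_{\overline B}|f-z|,
\end{equation}
where $u\in H^{1/2}(\Sp^1)$ is nonconstant and may be taken either real or complex.

\begin{lem}\label{lin}
If $|\log\Theta|\le K$, then $\max_{\overline B}|f-z-f_1|\le C(K)\|\zeta\|_{L^{5/2}}^2$.
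\end{lem}
\begin{proof}
We have $(f-z-f_1)'=(e^g-1-g)+\mathcal S(\log\Theta-\zeta)$. Since $\re g\le K$, the first term is bounded by $e^K|g|^2$. Also $|\log\Theta|\le C(K)|\zeta|$ and $|\log\Theta-\zeta|\le C(K)\zeta^2$. By M.~Riesz's theorem, $\mathcal S$ is bounded on $L^{5/2}(\Sp^1)$ and on $L^{5/4}(\Sp^1)$. Hence the derivative has norm at most $C(K)\|\zeta\|^2_{L^{5/2}}$ in $L^{5/4}(\Sp^1)$. As $f-z-f_1$ has zero mean on $\Sp^1$, integration along the circle and the maximum principle finish the proof.
\end{proof}

\begin{lem}\label{schur}
If $f$ is injective on $\overline B$ and $\|\zeta\|_\infty<1$, then
\[
\delta(\Omega)\le\max_{\xi\in\mathbb C,\,|\xi|=1}\bigg\{\re(\bar c_2\xi^2)+\frac1{1-\|\zeta\|_\infty}\sum_{k\ge2}\frac{|\xi c_{k-1}+\bar\xi c_{k+1}|^2}{k-1}\bigg\}.
\]
\end{lem}
\begin{proof}
Call the right side $d$, and note that $d\ge0$. In \eqref{disk} we may take $u$ real with $\av u=0$. Write $u=l+\phi$, where $l=\xi e^{i\theta}+\bar\xi e^{-i\theta}$, $\xi\in\mathbb C$, and $\phi$ contains only frequencies $|k|\ge2$. Then
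\[
(1+d)\E(u)-\av{\Theta u^2}\ge2d|\xi|^2-2\re(\bar c_2\xi^2)-2\av{\zeta l\phi}+(1-\|\zeta\|_\infty)\sum_{|k|\ge2}(|k|-1)|\hat\phi(k)|^2 .
\]
The $k$-th Fourier coefficient of $\zeta l$ is $\xi c_{k-1}+\bar\xi c_{k+1}$. Completing the square in each $\hat\phi(k)$, we see that the right side is nonnegative.
\end{proof}

Below we use the submultiplicative norm $\|h\|_{\mathcal W}=\sum_k|\hat h(k)|$.

\begin{prop}\label{explane}
There exist smooth convex planar sets with $0<a\to0$ which satisfy \eqref{upper}. Given $K$ and $\alpha$, they can be taken in $\mathcal A(K,\alpha)$, with $C$ depending on $K$.
\end{prop}
\begin{proof}
Fix a small $\e_0>0$. For $t\to0^+$ put $\e=\e_0t^2$ and $L=\log\frac1t$. Define $\zeta$ by
\[
c_{\pm2}=-\e^2L,\qquad c_k=\e\,e^{-t|k|}\ \text{ for even $k$ with $|k|\ge4$},\qquad c_k=0\ \text{ otherwise}.
\]
Then $\|\zeta\|_{\mathcal W}\le C\e_0t$ and $\|\zeta'\|_{\mathcal W}\le C\e_0$, so that on $\overline B$
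\[
|zf''/f'|=|zg'|\le\|(\log\Theta)'\|_{\mathcal W}\le\frac{\|\zeta'\|_{\mathcal W}}{1-\|\zeta\|_{\mathcal W}}\le C\e_0<1 .
\]
Thus $\re(1+zf''/f')>0$, and by the classical criterion \cite[\S2.5]{du} $f$ maps $B$ injectively onto a convex set $\Omega$. This set is smooth, and it belongs to $\mathcal A(K,\alpha)$ if $\e_0$ is small in terms of $K$. From now on constants may depend on $\e_0$.

In the sum of Lemma \ref{schur} the terms with even $k$ vanish, and the term $k=3$ is $O(\e^2)$. For odd $k\ge5$ we have $\xi c_{k-1}+\bar\xi c_{k+1}=c_{k-1}(2\re\xi+O(t))$. The sum is therefore
\[
2(\re\xi)^2\e^2L+O(\e^2)=\big(1+\re(\xi^2)\big)\e^2L+O(\e^2).
\]
The dependence on $\xi$ cancels with the term containing $c_2$, and we get $\delta(\Omega)\le\e^2(L+C)$.

Both $f_1(1)$ and $\max_{\overline B}|f_1|$ are equal to $\e(L+O(1))$, and $|f-z-f_1|\le C\e$ by Lemma \ref{lin}. Since $f$ is odd, $a=\A(\Omega)\ge|f(1)|-1$. Together with \eqref{disk} this gives $a=\e(L+O(1))$. Hence $\ell(a)=2L+O(1)$ and $\delta(\Omega)\le2a^2/(\ell(a)-C)$.
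\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Omega$ is normalized. For $n\ge3$, \eqref{geo} and Lemmas \ref{taylor} and \ref{near} give $\delta(\Omega)\ge(1-Ca)\gamma\,\E(v)$, where $\gamma=\frac14$ if $n=3$. For $n=2$, Proposition \ref{half} gives $\delta(\Omega)\ge(1-C\sqrt a)\E(v)$. In both cases \eqref{lower} follows from Theorem \ref{interp}, since $\sqrt a\,\ell(a)$ is bounded. The converse is proved in Propositions \ref{exhigh} and \ref{explane}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Theorem \ref{main} covers the range $a\le a_0$ and the optimality as $a\to0$. Let $\Omega$ be normalized, let $y\in\overline\Omega$ have maximal norm, and put $d=|y|$. Then $d\ge1$ by the monotonicity of the perimeter on convex sets, and $a\le d\le\operatorname{diam}\Omega$ because $0\in\overline\Omega$.

The convex cap $\Omega\cap\{x\cdot y>d^2/2\}$ contains $y+\frac14(\Omega-y)$, so its perimeter is at least $4^{1-n}P(\Omega)$. The face in the cutting hyperplane carries at most half of this perimeter, and the rest lies on $\pa\Omega\cap\{|x|\ge d/2\}$. Hence $W(\Omega)\ge cd^2$.

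If $n\ge3$, we use the inequality $\operatorname{diam}\Omega\le CP^{n-1}/V^{n-2}$ for convex sets \cite{eft}. It gives $V\le Cd^{-1/(n-2)}$, so by \eqref{geo}
\[
1+\delta(\Omega)\ge\frac W{nV}\ge c\,a^{\frac{2n-3}{n-2}} .
\]
This proves the claim for $a\ge a_1$, with $a_1(n)$ large. If $n=2$, then $a\le a_1:=\pi$ always.

It remains to show that $\D\ge c$ on normalized sets with $a_0\le a\le a_1$. Suppose that $\D\to0$ along a sequence of such sets. They are equibounded, and their volumes stay away from zero since $W\ge c$. By Blaschke's theorem, a subsequence converges to a convex set with nonempty interior. The functionals $P$, $V$, $W$ and $\A$ pass to the limit. So the limit has $\D=0$ and $\A\ge a_0$, which is impossible.

Finally, let $n\ge3$ and consider the cylinder $\{|x'|<\e,\ |x_n|<L\}$ with $R=1$ and $L\to\infty$. Then $\e\asymp L^{-1/(n-2)}$ and $a\asymp L$. If $\int_\Omega u=0$, the bound $x\cdot\nu\ge\e$ and the Poincar\'e inequality give
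\[
\e\int_{\pa\Omega}u^2\,d\Hs^{n-1}\le\int_\Omega\operatorname{div}(u^2x)\,dx\le CL^2\int_\Omega|\nabla u|^2dx .
\]
Thus $\delta(\Omega)\le CL^2/\e\le Ca^{\frac{2n-3}{n-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Here constants depend on $K$ and $\alpha$. Since $a\le\pi$, we may assume that $\delta=\delta(\Omega)$ is small, and $\delta>0$ because $\Omega$ is not a disk \cite{We}.

Let $f$ be the map in the definition of $\mathcal A(K,\alpha)$. By the Szeg\H o--Hersch normalization (see \cite{gp}), there is $z_0\in B$ with $\av{|f'|\frac{z-z_0}{1-\bar z_0z}}=0$. As $\av{|\frac{z-z_0}{1-\bar z_0z}+z_0|^2}=1-|z_0|^2$, we get $|z_0|\le e^K\sqrt{1-|z_0|^2}$, so $z_0$ stays away from $\Sp^1$. We compose $f$ with an automorphism of $B$ and a rigid motion, and enlarge $K$. We may then assume that $f$ has the form \eqref{conf}, with $c_1=0$ and $\|\log\Theta\|_{C^{0,\alpha}}\le K$.

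Put $S=\sum_{k\ge2}|c_k|^2/(k+1)$. Following \cite{bn}, we test \eqref{disk} with
\[
u=e^{i\theta}+\frac1{1+\delta}\sum_{k\ge2}\frac{c_k\,e^{i(k+1)\theta}}{k+1}.
\]
The numerator is at least $1+2S/(1+\delta)$, and the denominator is $1+S/(1+\delta)^2$. Hence $S\le\delta(1+\delta)\le2\delta$. Splitting the series of $f_1$ at $k_0\asymp1/\delta$, we obtain
\[
\max_{\overline B}|f_1|\le C\sqrt{S\log k_0}+C\|\zeta\|_{L^2}\,k_0^{-1/2}\le C\sqrt{\delta\log\tfrac1\delta}.
\]
Next, let $\zeta_h(\theta)$ be the mean of $\zeta$ on $(\theta-h,\theta+h)$. Then $|\zeta-\zeta_h|\le Ch^\alpha$ and $\av{\zeta_h^2}\le\sum_{k\ne0}|c_k|^2/(|k|h)\le C\delta/h$. Given $s>0$, we choose $h=cs^{1/\alpha}$ and find
\[
\Hs^1(\{|\zeta|>s\})\le\Hs^1(\{|\zeta_h|>s/2\})\le C\delta\,s^{-2-1/\alpha}.
\]
Since $2+1/\alpha>5/2$, integration in $s$ gives $\|\zeta\|_{L^{5/2}}\le C\delta^{\alpha/(1+2\alpha)}$. By \eqref{disk} and Lemma \ref{lin},
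\[
a\le C\sqrt{\delta\log\tfrac1\delta}+C\delta^{\frac{2\alpha}{1+2\alpha}} .
\]
The first term dominates if $\alpha\ge\frac12$ and the second if $\alpha<\frac12$. Solving for $\delta$ gives the stated bounds.

For $\alpha\ge\frac12$, optimality follows from Proposition \ref{explane}. For $\alpha<\frac12$, take $\zeta=2\e\cos j\theta$ in \eqref{conf}, where $\e=\e_0j^{-\alpha}$, $\e_0$ is small and $j\to\infty$. Then $\|\log\Theta\|_{C^{0,\alpha}}\le K$, and $f'$ is a power series in $z^j$ with $\|f'-1\|_{\mathcal W}\le C\e$. In particular $\re f'>0$ on $\overline B$, so $f$ is injective there and $\Omega=f(B)\in\mathcal A(K,\alpha)$. Moreover,
\[
f(z)=e^{\av{\log\Theta}}z+O(\e/j)=(1-\e^2)z+o(\e^2)\qquad\text{uniformly on }\overline B,
\]
so $a=(1+o(1))\e^2$. Lemma \ref{schur} gives $\delta(\Omega)\le C\e^2/j\le Ca^{1+\frac1{2\alpha}}$.
\end{proof}

\end{document}
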